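# Deterministic Local Computation Algorithms for Set Cover via Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Local Computation Algorithms (LCAs) for fractional set cover and its dual do not need randomness. Consider set systems with names in $[N]$, set sizes at most $s$ and element frequencies at most $t$. Every randomized LCA for either problem can be made deterministic. The objective changes by at most $\varepsilon\cdot\mathrm{OPT}$, and the query complexity grows by a factor of $\mathrm{poly}(s,t,1/\varepsilon)\log N$. Starting from [Grunau et al., SODA'20], we get a deterministic $O(1)$-approximation of fractional set cover with their query complexity times $\log N$.

The method also yields integral solutions. We give a deterministic LCA for $(2+\varepsilon)$-approximate vertex cover with $\mathrm{poly}(\Delta/\varepsilon)\log n$ queries, and one for $(1-\varepsilon)$-approximate matching with $\Delta^{O(\log\log\Delta)}\mathrm{polylog}\,n$ queries. To our knowledge, the former is the first deterministic LCA for constant-factor vertex cover with $\mathrm{poly}(\Delta,\log n)$ queries. The main idea is a union bound over all inputs whose cost is shared among all coordinates of the output.

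## 1 Introduction

An instance of set cover consists of a universe $\mathcal E$ and a family $\mathcal S$ of its subsets. The task is to cover $\mathcal E$ with as few of these sets as possible. We write $s$ for the largest set size and $t$ for the largest number of sets containing one element. For $t=2$ this is vertex cover in graphs of maximum degree $\Delta=s$, and its dual is matching.

A *local computation algorithm* (LCA) [2, 23] reports any requested coordinate of a solution after reading a small part of the input. All its answers must describe the same solution. Parnas and Ron [22] observed that an $r$-round distributed algorithm gives an LCA with $(st)^{O(r)}$ queries. Two techniques improve on this reduction.

**Random Greedy Orders.** Nguyen and Onak [21] simulate greedy algorithms in a random order. Yoshida, Yamamoto and Ito [26] showed that, for maximal independent set, this costs $\mathrm{poly}(\Delta)$ queries on average. Their analysis underlies the $\mathrm{poly}(\Delta,\log n)$-query LCA for $(1-\varepsilon)$-approximate matching in [17].

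**Sparsified Distributed Algorithms.** Here a distributed algorithm is simulated on random samples of each neighborhood [9, 10, 14]. Grunau, Mitrović, Rubinfeld and Vakilian [11] used this approach to compute an $O(\log s)$-approximate set cover with
$$Q_0(s,t)=s^{O(\log s)}\,t^{O(\log s\,(\log\log s+\log\log t))}$$
queries. Mitrović, Ramachandran, Rubinfeld and Singhal [19] lowered this to $t^{O(\log s)}$.

**Deterministic LCAs.** Both techniques depend on random choices that the input cannot anticipate. The deterministic LCAs of Even, Medina and Ron [6] for matching are exponential in $\Delta$. The best other deterministic bounds we know come from the Parnas–Ron reduction:

- $(st)^{O(\log s\log t)}$ for $O(1)$-approximate fractional set cover [16];
- $\Delta^{O(\log\Delta/\log\log\Delta)}$ for $(2+\varepsilon)$-approximate vertex cover [4];
- $\Delta^{\tilde O(\log^2\Delta)+O(\log^*n)}$ for $(1-\varepsilon)$-approximate matching [13].

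Azarmehr, Behnezhad, Ghafari and Sudan [3] proved that *adaptivity* is necessary to beat this reduction for vertex cover. The corresponding question for randomness is:

> *Can deterministic LCAs for covering and packing match the query complexity of randomized ones?*

For fractional solutions the answer is yes, by a black-box transformation. Throughout, $\mathrm{OPT}$ is the value of an optimal fractional cover and $\varepsilon\in(0,1)$.

**Theorem 1.** *Let $\mathcal A$ be a randomized LCA with $Q$ queries that outputs a fractional cover. There is a deterministic LCA with $Q\cdot\mathrm{poly}(s,t,1/\varepsilon)\log N$ queries that, on every input, outputs a fractional cover whose value exceeds the expected value of $\mathcal A$ by at most $\varepsilon\,\mathrm{OPT}$. The same holds for fractional packings, with a loss of at most $\varepsilon\,\mathrm{OPT}$.*

The LCA $\mathcal A$ is arbitrary. It may share random bits across the whole input and query distant parts of it.

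**Theorem 2.** *There is a deterministic LCA with $Q_0(s,t)\log N$ queries that outputs a fractional cover of value $O(\mathrm{OPT})$. Within the same query bound, $O(\log(st)+\log\log N)$ random bits suffice for an integral cover of expected size $O(\log s)\cdot\mathrm{OPT}$.*

Applied to [19], Theorem 1 also gives a deterministic fractional cover within a factor $O(\log s)$ of the minimum cover, with $t^{O(\log s)}\log N$ queries. The next two results are both deterministic and integral.

**Theorem 3.** *There is a deterministic LCA with $s^{O(1)}(20/\varepsilon)^{O(t)}\log N$ queries that outputs a set cover of size at most $(1+\varepsilon)t\cdot\mathrm{OPT}$. In particular, $\mathrm{poly}(\Delta/\varepsilon)\log n$ queries suffice for $(2+\varepsilon)$-approximate vertex cover, and $\mathrm{poly}(s)\log N$ queries suffice for $O(\log s)$-approximate set cover when $t=O(\log s)$.*

**Theorem 4.** *For every fixed $\varepsilon$, there is a deterministic LCA with $\Delta^{O(\log\log\Delta)}\mathrm{polylog}\,n$ queries that outputs a $(1-\varepsilon)$-approximate maximum matching in graphs without isolated vertices.*

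**What is not achieved.** For $t\gg\log s$, our integral $O(\log s)$-approximation still uses a few random bits. Deterministic rounding [7] would remove them at a much higher query cost. We do not lower the randomized query complexity, and our method does not apply to maximal independent set.

Our algorithms are non-uniform: they use a table that depends on the parameters but not on the input. A random table works for all inputs at once with high probability, so the input may be chosen by an adversary who has seen it.

### 1.1 The Local Computation Model

Sets and elements have distinct names in $[N]$. A query to a name returns its type and its adjacency list, in an order fixed by the input. Empty sets count as unused names. As in [11], revealing lists one entry at a time would cost an extra factor of $O(s+t)$.

The algorithm knows $N$, $s$ and $t$, where $2\le s,t\le N$. Inputs may be restricted to any family. An $n$-vertex graph is the set system whose sets are its vertices and whose elements are its edges, named by their endpoints. Thus $N=O(n^2)$.

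**Definition 5 (LCA).** An LCA receives a name, query access to the input and a random tape. It returns the coordinate of that name in a feasible solution determined by the input and the tape. Its query complexity is the largest number of queries used for one answer. A *deterministic* LCA has no random tape.

### 1.2 Roadmap and Our Technical Contributions

**The base algorithm (Section 3).** The classical derandomization of Adleman [1] and Newman [20] fixes enough random tapes to survive a union bound over all inputs. The number of tapes is proportional to the input length, which is too many for an LCA.

We give every set and element its own tapes and allow a small fraction of them to get wrong estimates. A failure then requires linearly many independent accidents. So the number of tapes per name only has to exceed the input length *per name*, which is $O((s+t)\log N)$.

**Repairing the estimates (Section 4).** The expected output of an LCA is a feasible fractional solution that does not depend on any tape. We estimate it with the base algorithm and repair the few violated constraints locally. To prove Theorem 2, we compose the input with a standard integrality-gap instance [24].

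**A process with decisive marginals (Section 5).** Thresholding the marginals of random greedy only gives ratio $t^2$. We instead use fresh randomness in every recursive call, an idea also used in [14]. The marginals then solve a differential equation, as in local-limit analyses of greedy algorithms [15], and every element lies in a nearly saturated set. We bound the cost with a monotone potential, which gives a continuous analogue of the bound of [26].

**Rounding matchings (Section 6).** We halve degrees along alternating paths, following [8, 12]. We round only the small values, as in [25]. Arranging the halvings along fixed dyadic blocks lets each level make few calls to the previous one.

## 2 Preliminaries

**Notation.** The *objects* of an input are its nonempty sets and its elements. We write $a$ for the number of objects, $m$ for the number of nonempty sets, and $d=\max(s,t)$. The family of sets containing $e$ is $\mathcal S_e$. It is nonempty, and its *first set* is the first entry in the list of $e$.

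A *fractional cover* is a vector $x\in[0,1]^{\mathcal S}$ with $\sum_{S\ni e}x_S\ge1$ for all $e$. A *fractional packing* is a vector $y\in[0,1]^{\mathcal E}$ with $\sum_{e\in S}y_e\le1$ for all $S$. We write $|x|$ for the sum of the entries of $x$. Every packing has value at most $\mathrm{OPT}$, and
$$|\mathcal E|\le s\,\mathrm{OPT},\qquad m\le st\,\mathrm{OPT},\qquad a\le2st\,\mathrm{OPT}.\tag{1}$$
In query bounds, $\log\log$ is taken to be at least 1.

**Relevant Concentration Bounds.** We only need Hoeffding's inequality. The average of $K$ independent variables in $[0,1]$ exceeds its mean by $\gamma$ with probability at most $e^{-2K\gamma^2}$. The same bound holds for falling below the mean.

## 3 The Base Algorithm

Let $\mathcal A$ be any randomized procedure that, given an object $v$ and a tape $\rho$, makes at most $Q$ queries and returns $\mathcal A(v,\rho)\in[0,1]$. Let $\mu_v$ be its expected output. This number depends on the input. Fix $\gamma,\delta\in(0,1)$ and put
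$$K=\left\lceil \frac{3d\ln N}{\delta\gamma^2}\right\rceil .$$

> **Algorithm 1.** Estimating $\mu_v$.
>
> 1. Before seeing any input, draw a table of independent tapes $\rho_{v,k}$ for $v\in[N]$ and $k\in[K]$.
> 2. Given $v$, return $\tilde\mu_v=\frac1K\sum_{k=1}^K\mathcal A(v,\rho_{v,k})$.

Each estimate takes at most $KQ$ queries. An object $v$ is *fooled* if $|\tilde\mu_v-\mu_v|>\gamma$.

**Theorem 6.** *With probability at least $1-1/N$ over the table, every input has at most $\delta a$ fooled objects.*

The theorem follows from two lemmas.

**Lemma 7.** *There are at most $N^{3da}$ inputs with $a$ objects.*

**Lemma 8.** *A fixed input with $a\ge1$ objects has more than $\delta a$ fooled objects with probability at most $N^{-5da}$.*

*Proof of Theorem 6.* By a union bound, the failure probability is at most $\sum_{a\ge1}N^{-2da}\le1/N$. ∎

*Proof of Lemma 7.* An input is determined by the name, type and ordered list of each object. For one object there are at most $2N(N+1)^d\le N^{2d+2}\le N^{3d}$ possibilities. ∎

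*Proof of Lemma 8.* Once the input is fixed, $\tilde\mu_v$ depends only on row $v$ of the table. Hence different objects are fooled independently, even if their runs read the same part of the input.

By Hoeffding's inequality, each is fooled with probability at most $q=2e^{-2K\gamma^2}\le2N^{-6d/\delta}\le1$. There are at most $2^a$ choices for a group of $\lfloor\delta a\rfloor+1$ objects. The probability that some such group is entirely fooled is therefore at most
$$2^aq^{\delta a}\le4^aN^{-6da}\le N^{-5da}.\qquad∎$$

From now on, whenever we use Algorithm 1, we fix a table satisfying Theorem 6. The algorithm is then deterministic.

## 4 A Generic Algorithm

Let $\mathcal A$ be as in Theorem 1, and let it return 0 on objects that are not variables of the problem. The feasible region is convex, so the expected output $\mu$ is feasible. We run Algorithm 1 with
$$\gamma=\frac{\varepsilon}{8st},\qquad\delta=\frac{\varepsilon}{8std}.$$
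By (1),
$$(2\gamma+2d\delta)\,a\le\varepsilon\,\mathrm{OPT}.\tag{2}$$

> **Algorithm 2.** Repairing the estimates.
>
> *Covering.* Let $z_S=\min(1,\tilde\mu_S+\gamma)$. Call $e$ *deficient* if $\sum_{S\ni e}z_S<1$. Output $x_S=1$ if $S$ is the first set of a deficient element, and $x_S=z_S$ otherwise.
>
> *Packing.* Let $z_e=\max(0,\tilde\mu_e-\gamma)$. Call $S$ *overloaded* if $\sum_{e\in S}z_e>1$. Output $y_e=0$ if $e$ lies in an overloaded set, and $y_e=z_e$ otherwise.

### 4.1 Analysis of Algorithm 2

*Proof of Theorem 1.* Both outputs are feasible by construction. One output coordinate needs at most $st$ estimates and $O(st)$ further queries. This gives the query bound.

For covering, a set that is not fooled has $\mu_S\le z_S\le\mu_S+2\gamma$. Since $\mu$ is a cover, every deficient element lies in a fooled set. So there are at most $s\delta a$ deficient elements, and
$$|x|\le|\mu|+2\gamma a+\delta a+s\delta a.$$

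For packing, an element that is not fooled has $\mu_e-2\gamma\le z_e\le\mu_e$. Every overloaded set thus contains a fooled element, so there are at most $t\delta a$ overloaded sets. Each of them has $\mu$-mass at most 1. Hence
$$|y|\ge|\mu|-2\gamma a-\delta a-t\delta a.$$
In both cases (2) completes the proof. ∎

For later use, note that $y_e\le\mu_e$ for all but at most $\delta a\le\varepsilon\,\mathrm{OPT}$ elements.

### 4.2 Application to Set Cover

We use Theorem 1 of [11]: there is an LCA with $Q_0(s,t)$ queries that always outputs a set cover, whose expected size is $O(\log s)$ times the optimal *fractional* value.

**Lemma 9.** *There is a randomized LCA with $Q_0(s,t)$ queries that outputs a fractional cover of expected value $O(\mathrm{OPT})$.*

*Proof.* Let $k=\lceil\log_2s\rceil$ and $r=8k$. Choose nonzero vectors $u_1,\dots,u_r\in\mathbb F_2^k$ such that every $b\ne0$ has $\langle u_j,b\rangle=1$ for at least $r/4$ indices $j$. Such vectors exist: random nonzero vectors fail for a given $b$ with probability at most $e^{-r/8}<2^{-k}$.

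Build a new instance with sets $(S,j)$ for $j\in[r]$ and elements $(e,b)$ for $b\ne0$. The set $(S,j)$ contains $(e,b)$ when $e\in S$ and $\langle u_j,b\rangle=1$. Its set sizes are at most $s^2$ and its frequencies are at most $rt$. A query to it takes one query to the input.

If $x^*$ is an optimal fractional cover of the input, then giving $(S,j)$ weight $4x^*_S/r$ covers the new instance at cost $4\,\mathrm{OPT}$. So the LCA of [11] finds a cover $\mathcal C$ of the new instance with expected size $O(k)\cdot\mathrm{OPT}$.

Fix $e$. The vectors $u_j$ with $(S,j)\in\mathcal C$ and $S\ni e$ span $\mathbb F_2^k$. Otherwise some $b\neq0$ is orthogonal to all of them, and $(e,b)$ is uncovered. There are therefore at least $k$ such pairs $(S,j)$. It follows that
$$x_S=\min\bigl(1,\ |\{j:(S,j)\in\mathcal C\}|/k\bigr)$$
is a fractional cover, and $|x|\le|\mathcal C|/k$.

One coordinate takes $r\cdot Q_0(s^2,rt)$ queries. This has the form $Q_0(s,t)$, because $\log\log s\,(\log\log s+\log\log t)=O(\log s+\log t)$. ∎

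*Proof of Theorem 2.* Lemma 9 and Theorem 1 give the deterministic fractional cover $x$. Round its entries up to multiples of $1/(st)$. By (1), this adds at most $\mathrm{OPT}$.

Draw a table of independent uniform thresholds $\theta_{v,k}\in[0,1]$ for $v\in[N]$ and $k\in[K']$. A *test* is a list of at most $t$ pairs $(v,\xi)$ with distinct names, where $\xi\in[0,1]$ is a multiple of $1/(st)$. It *passes* at $k$ if $\theta_{v,k}\ge\xi\ln s$ for all its pairs.

There are $N^{O(t)}$ tests. Take $K'=O(s^2t^3\log N)$ to be a sufficiently large power of two. By Hoeffding's inequality and a union bound, there is a table in which every test passes at a fraction of indices within $1/(st)$ of its passing probability. Fix this table.

The LCA draws one uniform index $k$, using $\log_2K'$ bits. It takes every $S$ with $\theta_{S,k}<x_S\ln s$. It then adds the first set of every element that is still uncovered. One answer needs at most $st$ coordinates of $x$.

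In the first step, $S$ is taken with probability at most $x_S\ln s+1/(st)$. An element remains uncovered with probability at most $e^{-\ln s}+1/(st)\le2/s$. By (1), the expected size is at most $|x|\ln s+3\,\mathrm{OPT}$. ∎

## 5 Integral Covers with Polynomially Many Queries

### Overview of Our Approach

We construct a nearly maximal fractional packing whose set loads are the expectations of a cheap random procedure. The nearly saturated sets form a cover. Recognizing them only requires estimates, which Algorithm 1 provides.

The procedure can be viewed as random greedy packing in an instance with infinitely many copies of each set. It asks whether fresh copies of the sets in a family $U$ are all unused at time $\sigma$.

> **Algorithm 3.** $\mathrm{Free}(U,\sigma)$.
>
> 1. For every $S\in U$ and $e\in S$, draw an independent rate-one Poisson process on $[0,\sigma]$.
> 2. Process all points in increasing order of time. At a point $(S,e,\sigma')$, call $\mathrm{Free}(\mathcal S_e\setminus\{S\},\sigma')$ with fresh randomness. If it returns *true*, stop and return *false*.
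> 3. Return *true*.

Every call has $|U|\le t$. Even without early stopping, the expected number of calls at depth $j$ is at most $(st\sigma)^j/j!$. So the procedure terminates almost surely and has finite expected cost.

### 5.1 Details about Algorithm 3

Let $p_U(\sigma)$ be the probability that $\mathrm{Free}(U,\sigma)$ returns *true*. We abbreviate $p_{\{S\}}$ to $p_S$ and $\mathcal S_e\setminus\{S\}$ to $\mathcal S_e-S$.

The points whose calls would return *true* form a Poisson process, by independent marking. Therefore
$$p_U(\sigma)=\exp\Bigl(-\int_0^\sigma\sum_{S\in U}\sum_{e\in S}p_{\mathcal S_e-S}\Bigr).$$
It follows that these functions are smooth and non-increasing, and that
$$p_U=\prod_{S\in U}p_S,\qquad p_S(0)=1,\qquad p_S'=-r_S,\quad\text{where } r_S=\sum_{e\in S}p_{\mathcal S_e}.\tag{3}$$

**Lemma 10.** *Let $\eta\in(0,1)$ and $\tau=\eta^{-t}$. Then $\sum_S(1-p_S(\tau))\le t\,\mathrm{OPT}$, and every element lies in a set with $p_S(\tau)\le\eta$.*

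*Proof.* Let $y_e=\int_0^\tau p_{\mathcal S_e}$. By (3), $\sum_{e\in S}y_e=1-p_S(\tau)\le1$. So $y$ is a fractional packing, and $\sum_S(1-p_S(\tau))\le t|y|\le t\,\mathrm{OPT}$.

By monotonicity, $\tau\,p_{\mathcal S_e}(\tau)\le y_e\le1$. Thus $p_{\mathcal S_e}(\tau)$, a product of at most $t$ factors, is at most $\eta^t$. One of the factors is at most $\eta$. ∎

### 5.2 Simulation of Algorithm 3 in LCA

Let $c_U(\sigma)$ be the expected number of recursive calls, at all depths, made by $\mathrm{Free}(U,\sigma)$.

**Lemma 11.** *For $\tau\ge1$, we have $\sum_Sc_{\{S\}}(\tau)\le m\,ts^2\tau^2$.*

*Proof.* Put $g_S=\sum_{e\in S}(1+c_{\mathcal S_e-S})$. A point at time $\sigma'$ is processed exactly when no earlier point has a successful call. This has probability $p_U(\sigma')$ and is independent of the point's own call. Hence $c_U(0)=0$ and $c_U'=p_U\sum_{S\in U}g_S$. Differentiating $g_S$ and $r_S$ gives
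$$g_S'=\sum_{e\in S}p_{\mathcal S_e-S}\sum_{T\in\mathcal S_e-S}g_T,\qquad r_S'=-\sum_{e\in S}\ \sum_{T\in\mathcal S_e}r_T\,p_{\mathcal S_e-T}.$$

Consider the potential $A=\sum_Sr_Sg_S$. We have
$$A'=\sum_e\sum_{T\in\mathcal S_e}r_T\,p_{\mathcal S_e-T}\Bigl(\sum_{S\in\mathcal S_e-T}g_S-\sum_{S\in\mathcal S_e}g_S\Bigr)\le0 .$$
So $A\le A(0)=\sum_S|S|^2\le ms^2$ at all times.

Next let $B=\sum_Sp_Sg_S$, so that $B(0)\le ms$. Since $p_S'\le0$,
$$B'\le\sum_Sp_Sg_S'=\sum_e(|\mathcal S_e|-1)\,p_{\mathcal S_e}\sum_{T\in\mathcal S_e}g_T\le tA\le tms^2.$$
Finally,
$$\sum_Sc_{\{S\}}(\tau)=\int_0^\tau B\le ms\tau+\tfrac12\,tms^2\tau^2\le m\,ts^2\tau^2.\qquad∎$$

### 5.3 Approximation Proof

*Proof of Theorem 3.* Set
$$\eta=\frac\varepsilon{20},\qquad\tau=\eta^{-t},\qquad\delta=\frac{\varepsilon}{16s^2t},\qquad R=\Bigl\lceil\frac{ts^2\tau^2}{\eta\delta}\Bigr\rceil .$$
Let $\mathcal A$ run $\mathrm{Free}(\{S\},\tau)$ and output 1 for *true* and 0 for *false*. If the run exceeds $R$ recursive calls, $\mathcal A$ stops and outputs 1. It makes $O(tR)$ queries.

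By Markov's inequality, its expectation satisfies $|\mu_S-p_S(\tau)|\le c_{\{S\}}(\tau)/R$. By Lemma 11, this exceeds $\eta$ for at most $\delta m$ sets. Apply Algorithm 1 with $\gamma=\eta$ and this $\delta$. Call $S$ *inaccurate* if $|\tilde\mu_S-p_S(\tau)|>2\eta$. There are at most $2\delta a$ inaccurate sets.

The LCA takes every set with $\tilde\mu_S\le3\eta$ and adds the first set of every element left uncovered. The result is a cover. One answer needs at most $st$ estimates, which gives the stated query bound.

An accurate set taken in the first step has $p_S(\tau)\le5\eta$. By Lemma 10, there are at most $t\,\mathrm{OPT}/(1-5\eta)$ such sets. Also by Lemma 10, every element left uncovered lies in an inaccurate set. Using (1), the size of the cover is at most
$$\frac{t\,\mathrm{OPT}}{1-5\eta}+2\delta a+2s\delta a\le\Bigl(1+\frac\varepsilon2\Bigr)t\,\mathrm{OPT}+\frac\varepsilon2\,\mathrm{OPT}\le(1+\varepsilon)t\,\mathrm{OPT}.\qquad∎$$

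## 6 Repeated Halving

We now prove Theorem 4. Fix $\varepsilon\le1/20$; all constants in this section may depend on it. Let $\nu$ be the size of a maximum matching of $G=(V,E)$. Then $\mathrm{OPT}\le2\nu$ and $|E|\le2\Delta\nu$. We may assume that $n$ is large. We use four published results.

1. A randomized LCA with $\mathrm{poly}(\Delta,\log n)$ queries outputs a matching of size at least $(1-\varepsilon)\nu$ with high probability [17].
2. On graphs of constant maximum degree, a deterministic LCA with $\mathrm{polylog}\,n$ queries outputs a $(1-\varepsilon)$-approximate matching [6].
3. With $O(\log n)$-bit names and maximum degree $D$, a maximal independent set can be computed deterministically in $O(D^2+\log^*n)$ distributed rounds [18].
4. A vector $y\ge0$ is a convex combination of matchings exactly when every vertex has load at most 1 and $y(E(U))\le(|U|-1)/2$ for every odd vertex set $U$ [5].

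Cut off the LCA in item 1 at its query bound, and discard every reported edge that touches another reported edge. Its output is now always a matching. Its expectation $\mu$ is a convex combination of matchings with $|\mu|\ge(1-2\varepsilon)\nu$.

Algorithm 2 then gives a deterministic fractional packing $y$ with $|y|\ge(1-4\varepsilon)\nu$. Moreover, $y_e\le\mu_e$ for all but $2\varepsilon\nu$ edges. Each coordinate of $y$ takes $\mathrm{poly}(\Delta,\log n)$ queries.

### 6.1 Establishing an Invariant

Put $\beta=\varepsilon^3$, $\ell=\lceil\log_2(2\Delta)\rceil$ and $L=\lceil2\ell/\varepsilon\rceil$. An edge is *heavy* if $y_e\ge\beta$ and *light* otherwise. Replace each light edge by $\lfloor2^\ell y_e/\beta\rfloor<2^\ell$ *copies*, directed towards the endpoint with the larger name.

Every vertex has a list of its outgoing copies and a list of its incoming copies. Both follow its adjacency order, with the copies of one edge placed consecutively. A *block of level $i$* is a nonempty interval of positions $(j2^i,(j+1)2^i]$ in one list. Let $M_0$ be the set of all copies.

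**Invariant 12.** *Every block of level $i$ contains at most one copy from $M_i$.*

> **Algorithm 4.** For $i=1,\dots,\ell$:
>
> 1. Let $H_i$ be the graph on $M_{i-1}$ that joins copies sharing a block of level $i$.
> 2. In each component with more than $L$ copies, delete a maximal set of copies at pairwise distance greater than $L$.
> 3. Let $M_i$ consist of the lexicographically first maximum independent set of each remaining component.

**Lemma 13.** *Invariant 12 holds for all $i$, and $|M_\ell|\ge(1-\varepsilon)2^{-\ell}|M_0|$.*

*Proof.* The invariant is trivial for $i=0$. If it holds for $i-1$, each block of level $i$ contains at most two copies from $M_{i-1}$. So $H_i$ is the union of two matchings, one from outgoing blocks and one from incoming blocks. Its components are paths and even cycles. Since $M_i$ is independent in $H_i$, the invariant holds for $i$.

A component with $c>L$ copies loses at most $c/L+1\le2c/L$ of them in step 2. Step 3 keeps at least half of the rest. Thus $|M_i|\ge\frac12(1-2/L)|M_{i-1}|$, and $(1-2/L)^\ell\ge1-\varepsilon$. ∎

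### 6.2 LCA Simulation of Algorithm 4

Let $T_i$ be the number of queries needed for the following task: given a block of level $i$, return its copy from $M_i$, if there is one, with its positions in both lists. For $i=0$ it suffices to evaluate $y$ around two vertices. So $T_0=\mathrm{poly}(\Delta,\log n)$.

We carry out step 2 by running the algorithm of item 3 on the $L$-th power of $H_i$, which has degree at most $2L$. After step 2, every component has at most $2L$ copies. Hence membership in $M_i$ is determined by a ball of radius $O(L^3\log^*n)$ in $H_i$.

This ball is a path or a cycle. Each step along it takes one call at level $i-1$, on the sibling of the current block. Therefore
$$T_i=O(L^3\log^*n)\cdot T_{i-1}.$$
We have $L=O(\log\Delta)$ and $(\log^*n)^\ell\le\ell^\ell+(\log^*n)^{\log^*n}\le\ell^\ell+O(\log n)$. It follows that $T_\ell=\Delta^{O(\log\log\Delta)}\mathrm{polylog}\,n$.

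### 6.3 Approximation Proof

Let $y'_e=y_e$ for heavy edges. For a light edge, let $y'_e$ be $\beta$ times the number of its copies in $M_\ell$. Let $G'$ be the support of $y'$.

**Lemma 14.** *The graph $G'$ has maximum degree at most $1/\beta+2$ and contains a matching of size at least $(1-10\varepsilon)\nu$.*

*Proof.* If the light edges at $v$ have total $y$-value $\lambda$, then $v$ has at most $\lambda/\beta+2$ blocks of level $\ell$. By Invariant 12, the load of $v$ under $y'$ is at most $1+2\beta$. Every nonzero entry of $y'$ is at least $\beta$, which gives the degree bound. The copies of a light edge meet at most two outgoing blocks of level $\ell$, so $y'_e\le2\beta$ for light edges.

Forming the copies loses a total value of at most $|E|\beta2^{-\ell}\le\beta\nu$. By Lemma 13, $|y'|\ge(1-\varepsilon)|y|-\beta\nu$. Obtain $y''$ from $y'$ by zeroing the heavy edges with $y_e>\mu_e$. This loses at most $2\varepsilon\nu$, so $|y''|\ge(1-8\varepsilon)\nu$.

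Let $U$ be an odd vertex set. If $|U|\le1/\varepsilon$, then
$$y''(E(U))\le\mu(E(U))+2\beta\binom{|U|}2\le(1+2\varepsilon^2)\frac{|U|-1}2 .$$
If $|U|>1/\varepsilon$, the load bound gives
$$y''(E(U))\le(1+2\beta)\frac{|U|}2\le(1+2\varepsilon)\frac{|U|-1}2 .$$
By item 4, $y''/(1+2\varepsilon)$ is a convex combination of matchings of $G'$. Its value is at least $(1-10\varepsilon)\nu$. ∎

*Proof of Theorem 4.* Run the LCA of item 2 on $G'$. A query to a vertex of $G'$ needs the values of $y$ around that vertex and $O(1)$ calls at level $\ell$. The total is $\Delta^{O(\log\log\Delta)}\mathrm{polylog}\,n$ queries. By Lemma 14, the output has size at least $(1-11\varepsilon)\nu$. Rescaling $\varepsilon$ finishes the proof. ∎
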